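\documentclass[11pt, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[top=27mm,bottom=27mm,left=25mm,right=25mm]{geometry}
\usepackage{amssymb,amsthm,amsmath,mathpazo,parskip}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Fbar}{\overline{\mathbb{F}}_p}
\renewcommand{\O}{\mathcal{O}}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title{Weakly Divisible Rings and Hecke's Theorem on the Different}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Patil's lower bounds for the numbers of rings and of number fields of bounded discriminant. The original proof for fields rests on the tail estimates of Bhargava, Shankar and Wang. Ours replaces them by a lattice point count based on Hecke's theorem that the different is a square in the class group. The exponents also improve. For every $n\ge4$ we prove the following:
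\begin{itemize}
\item There are $\gg_n X^{\frac12+\frac1{n-3/2}}/\log X$ integral domains of rank $n$ over $\Z$ with discriminant at most $X$.
\item There are $\gg_n X^{\frac12+\frac1{n-1}+\frac1{3n(n-1)^3}}$ number fields of degree $n$ with Galois group $S_n$ and discriminant at most $X$.
\end{itemize}
\end{abstract}
\maketitle

\section{\bf Introduction}

\begin{definition}
An \emph{$S_n$-field} is a number field of degree $n$ whose normal closure has Galois group $S_n$. Let $N(X,n)$ be the number of isomorphism classes of $S_n$-fields $K$ with $|\disc K|\le X$.
\end{definition}

Malle's conjecture \cite{Malle} predicts that $N(X,n)$ grows linearly in $X$. This is known only for $n\le5$. For general $n$, Ellenberg and Venkatesh \cite{EV} proved a lower bound with exponent $\frac12+\frac1{n^2}$. Bhargava, Shankar and Wang reached $\frac12+\frac1n$ with monic polynomials \cite{BSW1}, and then $\frac12+\frac1{n-1}$ with binary forms \cite{BSW2}.

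Patil \cite{Patil} passed the last exponent. He observed that if $m^2\mid f(l)$ and $m\mid f'(l)$, then the ring attached to the polynomial $f$ has index $m$ in an explicit larger ring, which he calls \emph{weakly divisible}. The drop in the discriminant outweighs the scarcity of such $f$. His sequel \cite{Patil2} obtains a larger exponent for $N(X,n)$, but only along an unbounded sequence of values of $X$.

We use Patil's rings too. There are two obstacles to counting fields with them, and we simplify the treatment of each.

The first is that different polynomials may give the same ring. In \cite{Patil} this is prevented by Minkowski reduction in skewed boxes of polynomials. In \cite{APetal}, the successive minima of $S_n$-closures are used to show that most forms are determined, up to equivalence, by their fields. We work in a cube, and recover a root of $f$ from the quadratic relations among short vectors of the dual lattice.

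The second, and the more serious, is to show that many of the rings are maximal. Here \cite{Patil} quotes the power-saving tail estimates whose proof occupies most of \cite{BSW2}. We prove what is needed directly. Following \cite{BSW1,BSW2}, we view a root of $f$ as a self-adjoint operator on a lattice with a symmetric form. Such lattices are usually taken to be ideals of the ring attached to $f$; see \cite{Wood2,Swam}. Hecke's theorem lets us take an ideal of the \emph{maximal} order. A prime dividing the index then gives the operator a two-dimensional eigenspace modulo that prime. This condition can be handled one vector at a time, in the manner of Ekedahl's sieve \cite{Ekedahl,geosieve}, while counting sublattices by their successive minima in the spirit of Schmidt \cite{Schmidt}. The argument is the same for odd and even $n$.

We use no result of \cite{Patil,Patil2,BSW1,BSW2}. Beyond textbook facts, we quote only Hecke's theorem and the classical construction of the ring of a binary form.

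Section 2 states the results. Section 3 constructs the rings, Section 4 shows that each occurs a bounded number of times, and Section 5 counts them. Section 6 proves the tail estimate and counts fields.

\section{\bf Main theorems}

\begin{theorem}[Rings]\label{rings}
Let $n\ge4$. For all large $X$, the number of isomorphism classes of orders in totally real $S_n$-fields with discriminant at most $X$ is
$$\gg_n X^{\frac12+\frac1{n-3/2}}/\log X.$$
\end{theorem}

This implies \cite[Theorem 1]{Patil}, which gives $\gg_n X^{\frac12+\frac1{n-4/3}}$ integral domains of rank $n$.

\begin{theorem}[Number fields]\label{fields}
Let $n\ge4$. For all large $X$,
$$N(X,n)\gg_n X^{\frac12+\frac1{n-1}+\frac1{3n(n-1)^3}}.$$
\end{theorem}

In \cite[Theorem 2]{Patil}, where $n\ge6$, the last term of the exponent is $\frac{(n-3)r_n}{(n-2)(n-1)}-\epsilon$, with
$$r_n=\frac{\eta_n}{(n-1)(n-3)-2\eta_n\bigl(n+\frac2{n-2}\bigr)},\qquad
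\eta_n=\begin{cases}1/(5n)&n\text{ odd},\\ 1/(88n^6)&n\text{ even}.\end{cases}$$
The denominator of $r_n$ is at least $(n-2)(n-3)$, and $\eta_n\le1/(5n)$. Hence for $n\ge6$,
$$\frac{(n-3)r_n}{(n-2)(n-1)}\le\frac1{5n(n-1)(n-2)^2}<\frac1{3n(n-1)^3},$$
so Theorem \ref{fields} implies that theorem in full. For $n=6$ the exponent rises from $0.700000002\ldots$ to $0.70044\ldots$, and for $n=7$ from $0.66682\ldots$ to $0.66688\ldots$.

\section{\bf Weakly divisible rings and their duals}

Throughout, $n\ge4$ is fixed, implied constants may depend on $n$, and $H$ is large. We identify $f=a_0x^n+\dots+a_n$ with its vector of coefficients. Fix a cube $\Omega\subset\R^{n+1}$ centred at $(x-1)\cdots(x-n)$. Take it so small that each of its members has $\frac12\le a_0\le2$ and has a real root within $\frac13$ of each of $1,\dots,n$.

\begin{definition}
Let $V(H)$ be the set of primitive irreducible $f\in\Z[x]$ lying in $H\Omega$.
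\end{definition}

Let $\alpha$ be a root of $f\in V(H)$. The field $K=\Q(\alpha)$ is totally real. The conjugates of $\alpha$ are bounded and at least $\frac13$ apart, and those of $f'(\alpha)$ have size $\asymp H$. Write
$$F(x)=\frac{f(x)}{x-\alpha}=\sum_{k=0}^{n-1}B_kx^{n-1-k},\qquad\text{so that}\quad B_0=a_0,\quad B_k=\alpha B_{k-1}+a_k.$$
It is classical that $1,B_1,\dots,B_{n-1}$ is a basis of an order $R_f$ of $K$, with discriminant $\disc f$; see \cite{BM}, \cite[Proposition 1.1]{Nakagawa} or \cite{Wood1}.

\begin{definition}[after \cite{Patil}]
A \emph{triple} $(f,m,l)$ consists of $f\in V(H)$, a prime $m$ and an integer $0\le l<m$ such that $m^2\mid f(l)$ and $m\mid f'(l)$. Its \emph{weakly divisible ring} is
$$R(f,m,l)=R_f+\Z\,\frac{F(l)}m.$$
\end{definition}

The first assertion below is Patil's; we include its proof.

\begin{lemma}\label{ring}
The lattice $R=R(f,m,l)$ is an order, and $[R:R_f]=m$. Moreover,
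$$\{\xi\in K:\Tr\xi=0,\ \Tr(\xi R)\subset\Z\}
=\Bigl\{\frac{h(\alpha)}{f'(\alpha)}:h\in\Z[x],\ \deg h\le n-2,\ m\mid h(l)\Bigr\},$$
and the polynomial corresponding to $\xi$ is $h(x)=\Tr(\xi F(x))$.
\end{lemma}

\begin{proof}
Translating $x$ by an integer does not change the $\Z$-span of the coefficients of $F$, so we may assume $l=0$. Then $R$ has basis $1,B_1,\dots,B_{n-2},\theta$, where $\theta=B_{n-1}/m=-a_n/(m\alpha)$. It is a ring because
$$\theta B_k=-\frac{a_n}mB_{k-1}+a_k\theta\quad(1\le k\le n-1),\qquad
\theta^2=-\frac{a_n}{m^2}B_{n-2}+\frac{a_{n-1}}m\theta.$$
Any $\xi\in K$ equals $h(\alpha)/f'(\alpha)$ for a unique $h\in\Q[x]$ of degree less than $n$. Lagrange interpolation gives $h(x)=\Tr(\xi F(x))$. So the coefficients of $h$ are $a_0\Tr\xi,\Tr(\xi B_1),\dots,\Tr(\xi B_{n-1})$, and $h(0)=m\Tr(\xi\theta)$. This proves the rest.
\end{proof}

\section{\bf Near injectivity of the map $(f,m,l)\mapsto R(f,m,l)$}

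\begin{proposition}\label{inj}
There is a constant $c>0$ such that each isomorphism class of rings arises from $O(1)$ triples with $m\le c\sqrt H$.
\end{proposition}

\begin{proof}
Fix one such triple $(f,m,l)$, with ring $R\subset K=\Q(\alpha)$. If $(g,m',l')$ is another with an isomorphic ring, identify that ring with $R$, and let $\beta\in K$ be the resulting root of $g$. Now $\beta$ determines $g$ and $m'=[R:R_g]$, and $l'$ is one of the at most $n$ roots of $g$ modulo $m'$. So it suffices to show that there are $O(1)$ possible $\beta$.

Applying Lemma \ref{ring} to both triples, we find $h_i\in\Z[x]$ of degree at most $n-2$ such that
\begin{equation}\label{hi}
\frac{m'\beta^i}{g'(\beta)}=\frac{h_i(\alpha)}{f'(\alpha)},\qquad m\mid h_i(l)\qquad(0\le i\le n-2).
\end{equation}
The coefficients of $h_i=\Tr\bigl(m'\beta^iF(x)/g'(\beta)\bigr)$ are $O(m')$. Thus $h_{i-1}h_{i+1}-h_i^2$ has coefficients $O(c^2H)$. It vanishes at $\alpha$, so by Gauss's lemma it is zero or its leading coefficient is a multiple of $a_0\ge H/2$. For small $c$ it must be zero.

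The $h_i$ therefore form a geometric progression. Write its ratio as $u/v$, with $u,v$ coprime in $\Z[x]$. Then $h_i=b\,u^iv^{n-2-i}$ for some $b\in\Z[x]$, and $\beta=u(\alpha)/v(\alpha)$. Since $u/v$ is not constant and $\deg h_i\le n-2$, we see that $b\in\Z$ and that $u,v$ have degree at most one. Their coefficients form a primitive $2\times2$ matrix, of determinant $d\ne0$ say.

Exchanging the two triples gives $\tilde b,\tilde u,\tilde v$ in the same way. The M\"obius maps $u/v$ and $\tilde u/\tilde v$ are inverse to each other, since their composite fixes $\alpha$, which has degree greater than $2$. Their matrices are thus adjugate up to sign, and so $\tilde v(\beta)v(\alpha)=\pm d$. Multiplying the case $i=0$ of \eqref{hi} by its counterpart gives
$$mm'=\pm\, b\tilde b\,d^{\,n-2}.$$
As $m$ and $m'$ are prime, either $|d|=1$, or else $n=4$, $|d|=m$ and $|b|=1$. In the second case $m$ divides $u(l)$ and $v(l)$, so $u,v$ is a basis of $\Z m+\Z(x-l)$. Hence $\beta$ is $\GL_2(\Z)$-equivalent to $\alpha$ or to $(\alpha-l)/m$.

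Finally, suppose that two of our roots are related by $\gamma=u(\beta)/v(\beta)$, with a matrix in $\GL_2(\Z)$. For $i\ne j$ their conjugates satisfy
$$|v(\beta_i)v(\beta_j)|=\frac{|\beta_i-\beta_j|}{|\gamma_i-\gamma_j|}\asymp1.$$
Using three indices we get $v(\beta_i)\ll1$, and then $u(\beta_i)\ll1$. So the matrix is bounded, and each of the two classes contains $O(1)$ of our roots.
\end{proof}

\section{\bf Counting orders by discriminant}\label{count}

Let $w\ge2n$ be a constant and put $W=\prod_{p\le w}p$. Choose a monic $f_0$ of degree $n$ that is separable modulo every $p\le w$. We also ask that its irreducible factors have degrees $(n)$ modulo $2$, degrees $(n-1,1)$ modulo $3$, and degrees $(2,1,\dots,1)$ modulo some prime in $(n,2n]$. By Dedekind's theorem, the Galois group of any $f\equiv f_0\pmod W$ of degree $n$ is doubly transitive and contains a transposition. So it is $S_n$.

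\begin{definition}
Let $T(H,M)$ be the set of triples with $f\equiv f_0\pmod W$ and $M<m\le2M$. Put $U_m=(H/W)^{n+1}m^{-3}$.
\end{definition}

\begin{lemma}\label{triples}
Suppose that $M>w$ and that $H/M^2$ is large in terms of $w$. For each prime $m\in(M,2M]$ and each $0\le l<m$, there are $\gg U_m$ polynomials $f$ with $(f,m,l)\in T(H,M)$. The implied constant does not depend on $w$.
\end{lemma}

\begin{proof}
Each coefficient ranges over a class modulo $W$ in an interval of length $\asymp H$. Choose $a_0,a_1$ coprime. Since $a_0\equiv1\pmod W$, this keeps a proportion $\prod_{p>w}(1-p^{-2})+o(1)\ge\frac12$ of the pairs. Choose $a_2,\dots,a_{n-2}$ freely. The conditions on $f'(l)$ and $f(l)$ then put $a_{n-1}$ in one class modulo $Wm$, and $a_n$ in one class modulo $Wm^2$.
\end{proof}

Suppose in addition that $M\asymp H^\kappa$ with $\kappa>0$ fixed. The rings coming from $T(H,M)$ have discriminant $\disc(f)/m^2\ll H^{2(n-1-\kappa)}$. Given a large $X$, choose $H\asymp X^{1/(2(n-1-\kappa))}$ so that all these discriminants are at most $X$. By Lemma \ref{triples} and Chebyshev's estimate for primes,
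\begin{equation}\label{total}
\#T(H,M)\gg\sum_{\substack{M<m\le2M\\ m\text{ prime}}}mU_m\gg_w\frac{H^{n+1}}{M\log M}\gg\frac{X^{\frac12+\frac1{n-1-\kappa}}}{\log X}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{rings}]
Take $w=2n$, and let $M$ be a small constant times $\sqrt H$. Apply \eqref{total} with $\kappa=\frac12$, and then Proposition \ref{inj}.
\end{proof}

\section{\bf Counting number fields by discriminant}

\subsection{Large primes dividing the index}
We use two classical theorems.
\begin{itemize}
\item (Hecke \cite[Theorem 176]{Hecke}.) The ideal class of the different $\mathfrak d$ of a number field is a square.
\item (Minkowski; see \cite[Chapters V and VIII]{Cassels}.) A Euclidean lattice with successive minima $\mu_1\le\dots\le\mu_n$ has covolume $\asymp\prod\mu_i$. It has a basis $e_1,\dots,e_n$ such that $\|\sum c_ie_i\|\asymp\max|c_i|\mu_i$ for all real $c_i$. We call such a basis \emph{reduced}.
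\end{itemize}

\begin{proposition}\label{tail}
Put $\tau=\frac1{3n(n-1)}$. The number of $f\in V(H)$ such that $[\O_K:R_f]$ has a prime factor $p>H^{1/3}$ with $p\nmid a_0$ is $O\bigl(H^{n+1-\tau}(\log H)^{2n}\bigr)$.
\end{proposition}

\begin{proof}
We encode $f$ by the graph of multiplication by $\alpha$, and count the graphs. For $t>0$ write $t^+=\max(1,t)$ and $t^-=\max(1,1/t)$, so that $t^+=t\cdot t^-$.

\emph{Step 1: two lattices.} By Hecke's theorem, $\mathfrak d^{-1}=\delta I^2$ for some $\delta\in K^\times$ and some fractional ideal $I$ of $\O_K$. Put
$$\langle x,y\rangle=\Tr(\delta xy),\qquad \|x\|^2=\sum_{\sigma:K\to\R}|\sigma(\delta)|\,\sigma(x)^2.$$
The dual of $I$ under $\langle\ ,\ \rangle$ is $(\delta\mathfrak dI)^{-1}=I$. So this form is integral and unimodular on $I$, and $I$ has covolume $1$. Also $|\langle x,y\rangle|\le\|x\|\|y\|$ and $\|\alpha x\|\ll\|x\|$.

Let $J=I\cap\alpha^{-1}I$. This is $I$ times the denominator ideal of $\alpha$, which has norm $a_0$ by Gauss's lemma. Thus $[I:J]=a_0$. Let $\mu_i$ and $\nu_i$ be the successive minima of $I$ and $J$, rounded up to powers of $2$. Then
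\begin{equation}\label{min1}
\prod\mu_i\asymp1,\qquad\prod\nu_i\asymp H,\qquad \mu_i\le\nu_i\ll H\mu_i.
\end{equation}
Fix reduced bases $e_1,\dots,e_n$ of $I$ and $x_1,\dots,x_n$ of $J$. We claim that
\begin{equation}\label{min2}
\mu_i\mu_{n+1-i}\asymp1\quad(i\le n),\qquad\qquad \mu_{i+1}\ll\nu_i\quad(i<n).
\end{equation}
Indeed, the spans of $e_1,\dots,e_i$ and of $e_1,\dots,e_{n+1-i}$ are too large to be orthogonal under $\langle\ ,\ \rangle$. So each $\mu_i\mu_{n+1-i}$ is $\gg1$, while the product of these numbers is $\asymp1$. Next, $K$ has no proper nonzero $\alpha$-stable subspace. So the vectors $x_1,\dots,x_i,\alpha x_1,\dots,\alpha x_i$ of $I$, which have length $O(\nu_i)$, span at least $i+1$ dimensions. This proves \eqref{min2}.

By \eqref{min1} and \eqref{min2}, all the $\mu_i$ and $\nu_i$ lie between $H^{-O(1)}$ and $H^{O(1)}$.

\emph{Step 2: the graph.} A reduced basis identifies $I$ with $\Z^n$. The form becomes a symmetric integer matrix $G$ with $G_{ij}\ll\mu_i\mu_j$. Multiplication by $\alpha$ becomes a matrix $A$ with $a_0A$ integral. Let
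$$L=\{(x,Ax):x\in J\}\subset\Z^{2n}$$
be the lattice of all integer points on the graph of $A$. It determines $A$, and hence $f$. As $A$ is self-adjoint, $L$ is its own orthogonal complement in $\Z^{2n}$ under the nondegenerate alternating form
$$\omega\bigl((y,z),(y',z')\bigr)=\langle y,z'\rangle-\langle z,y'\rangle.$$
Give $\Z^{2n}$ the norm $|(y,z)|=\max_i\mu_i(|y_i|+|z_i|)$, which depends only on $\mu$. Then $\omega(v,v')\ll|v||v'|$, and the basis $v_i=(x_i,Ax_i)$ of $L$ satisfies
\begin{equation}\label{red}
\Bigl|\sum c_iv_i\Bigr|\asymp\max|c_i|\nu_i.
\end{equation}
Let $L_j=\Z v_1+\dots+\Z v_j$, with $L_0=0$.

Each $f$ gives many pairs $(G,L)$. We may replace every $e_j$ by $e_j+\sum_{i<j}c_{ij}e_i$, with integers $0\le c_{ij}<\mu_j/\mu_i$, and the basis stays reduced with uniform constants. If two bases give the same $G$ and $A$, the map between them is multiplication by some $\xi\in K$ and preserves $\langle\ ,\ \rangle$, so $\xi=\pm1$. In view of \eqref{min2}, the number of pairs obtained from $f$ is
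\begin{equation}\label{bases}
\gg\prod_{i<j}\frac{\mu_j}{\mu_i}=\prod_{i,j}(\mu_j/\mu_i)^+\asymp\prod_{i,j}(\mu_i\mu_j)^+.
\end{equation}

\emph{Step 3: the prime.} Since $p$ divides $[\O_K:R_f]$, some element of $R_f\setminus pR_f$ lies in $p\O_K$. It has the form $h(\alpha)$ with $h\in\Z[x]$ and $\deg h<n$, and $h\not\equiv0\pmod p$ because $p\nmid a_0$. As $I$ is an $\O_K$-module, $h(A)\equiv0\pmod p$. So the minimal polynomial of $A$ modulo $p$ has degree less than $n$, and some $r\in\Fbar$ has an eigenspace of dimension at least two.

Let $E_r=\{(y,ry):y\in\Fbar^{\,n}\}$, and let $\overline L_j$ be the span of $L_j$ in $\Fbar^{\,2n}$. Since $p\nmid[I:J]$, the space $\overline L_n$ is the graph of $A$ over $\Fbar$. Hence there is a least $s$ with $\dim(\overline L_s\cap E_r)=2$. We have $2\le s\le n$ and
\begin{equation}\label{meet}
\overline L_{s-1}\cap E_r\ne0,\qquad v_s\bmod p\in\overline L_{s-1}+E_r.
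\end{equation}
Consider the homomorphism
$$(L_{s-1})^s\longrightarrow(\Z^n)^{s-1},\qquad \bigl((y^{(i)},z^{(i)})\bigr)_{1\le i\le s}\longmapsto\bigl(y^{(i+1)}-z^{(i)}\bigr)_{1\le i<s}.$$
It is injective. For in its kernel the $s$ vectors $y^{(i)}=\alpha^{i-1}y^{(1)}$ lie in a lattice of rank $s-1$, which forces $y^{(1)}=0$ because $s\le n$. Over $\Fbar$ it is not injective, since it kills $(r^{i-1}v)_i$ for any $v\in\overline L_{s-1}\cap E_r$. So $p$ divides the greatest common divisor $Q\geq1$ of its maximal minors.

These minors have size $s(s-1)$, and in the basis $v_1,\dots,v_{s-1}$ their entries are $O(\nu_s/\mu_1)$. Thus $H^{1/3}<Q\ll(\nu_s/\mu_1)^{n(n-1)}$, which gives
\begin{equation}\label{gap}
\nu_s/\mu_1\gg H^\tau.
\end{equation}
Moreover, $Q$ depends only on $L_{s-1}$ and is at most $H^{O(1)}$. So $L_{s-1}$ leaves $O(1)$ choices for $p$. Given $L_{s-1}$ and $p$, take any one matrix $A$ with which they occur. By \eqref{meet}, every possible $r$ is an eigenvalue of that matrix modulo $p$. Hence \emph{$L_{s-1}$ leaves $O(1)$ choices for $(p,r)$.}

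\emph{Step 4: counting graphs.} For each $f$ fix one choice of $\delta,I,(x_i),p,r$. Call $(\mu,\nu,s)$ the \emph{type} of $f$; it does not depend on the basis of $I$. There are $O((\log H)^{2n})$ types, so it suffices to show that each contains $O(H^{n+1-\tau})$ polynomials. Fix a type and a matrix $G$. We count the lattices $L$ that occur by choosing $L_1,\dots,L_n$ in turn.

Given $L_{j-1}$, fix one occurring lattice $L'$, with basis $v_1',\dots,v_n'$, such that $L'_{j-1}=L_{j-1}$. The integers $\omega(v_j,v_i')$ vanish for $i<j$, and are $O(\nu_i\nu_j)$ for $i\ge j$. Two candidates for $v_j$ giving the same integers differ by a vector orthogonal to $L'$, that is, by a vector of $L'$. This vector has norm $O(\nu_j)$, so by \eqref{red} it lies in one of $O(1)$ classes modulo $L_{j-1}$. Therefore the number of choices for $L_j$ is
$$\ll\prod_{i\ge j}(\nu_i\nu_j)^+.$$
When $j=s$ we do better. First choose $(p,r)$, in $O(1)$ ways, and take $L'$ with this same pair. By \eqref{meet}, both $v_s$ and $v_s'$ reduce into $\overline L_{s-1}+E_r$. Both are orthogonal to $L_{s-1}$, and $\omega$ vanishes on $L_{s-1}$ and on $E_r$. So $p\mid\omega(v_s,v_s')$, and the factor $(\nu_s^2)^+$ may be replaced by $1+\nu_s^2H^{-1/3}$. The number of $L$ is thus
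$$\ll\rho\prod_{i\le j}(\nu_i\nu_j)^+,\qquad\text{where}\quad\rho=H^{-1/3}+\frac1{(\nu_s^2)^+}.$$
There are $O(\prod_{i\le j}(\mu_i\mu_j)^+)$ matrices $G$. Dividing by \eqref{bases} and using \eqref{min1}, we find that the number of $f$ of our type is
\begin{equation}\label{final}
\ll\rho\,\frac{\prod_{i\le j}(\nu_i\nu_j)^+}{\prod_{i<j}(\mu_i\mu_j)^+}
\asymp\rho\,H^{n+1}\,\frac{\prod_{i\le j}(\nu_i\nu_j)^-}{\prod_{i<j}(\mu_i\mu_j)^-}.
\end{equation}

\emph{Step 5: comparing factors.} By \eqref{min1} and \eqref{min2},
$$(\nu_i\nu_j)^-\ll(\mu_{i+1}\mu_{j+1})^-\quad(i<j<n),\qquad
(\nu_j^2)^-\ll(\mu_1\mu_{j+1})^-\quad(j<n),\qquad(\nu_i\nu_n)^-\ll1.$$
These bounds use each factor of the last denominator in \eqref{final} exactly once. So the last quotient is $O(1)$, which deals with the term $H^{-1/3}$ of $\rho$. It also deals with the other term if $s=n$, since $\nu_n^2\gg H^{2/n}$. If $s<n$, we combine that term with the factor $(\nu_s^2)^-$. By \eqref{min2} and \eqref{gap},
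$$\frac{(\nu_s^2)^-}{(\nu_s^2)^+}=\frac1{\nu_s^2}\ll\frac{\mu_1}{\nu_s}\cdot\frac1{\mu_1\mu_{s+1}}\ll H^{-\tau}(\mu_1\mu_{s+1})^-.$$
In every case \eqref{final} is $O(H^{n+1-\tau})$.
\end{proof}

\subsection{Proof of Theorem \ref{fields}}
Fix $0<\kappa<\tau$, put $M=H^\kappa$, and choose $H$ in terms of $X$ as in Section \ref{count}. We show that, for a large constant $w$, at least half of the triples in $T(H,M)$ give maximal orders.

The discriminant $\Delta$ is an irreducible polynomial in $a_0,\dots,a_n$. So it has $O(p^n)$ zeros modulo a prime $p$, and shares only $O(p^{n-1})$ of them with $a_0$ or with $\partial\Delta/\partial a_n$. At a zero where this derivative is nonzero, a proportion $1/p$ of the lifts are zeros modulo $p^2$. Hence each of the two conditions $p^2\mid\Delta$ and $p\mid\gcd(a_0,\Delta)$ has density $O(p^{-2})$.

Suppose that a prime $p$ divides $[\O_K:R(f,m,l)]$. Then $p$ divides $[\O_K:R_f]$, and $p^2$ divides $\disc(f)/m^2$. In particular $p>w$, by the choice of $f_0$. There are three cases. In the first two we fix $(m,l)$ and count points of $H\Omega$ in residue classes modulo $Wm^3$ or $Wm^2p^2$. These moduli are less than $H$, and the implied constants do not depend on $w$.

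\begin{enumerate}
\item \emph{$p=m$.} To compute the density, translate so that $l=0$, and write $a_{n-1}=mb_1$ and $a_n=m^2b_2$. Every monomial of $\Delta$ is divisible by $a_n$ or $a_{n-1}^2$, because $\disc(xg)=g(0)^2\disc g$. So $\Delta/m^2$ is an integer polynomial of degree $2n-2$ in $a_0,\dots,a_{n-2},b_1,b_2$. It is nonzero modulo $m$, as the example $f=(x^2-m^2)\prod_{i=1}^{n-2}(x-i)$ shows. It therefore vanishes modulo $m$ with density $O(1/m)$, and this case contains $O(U_m/m)$ polynomials.

\item \emph{$p\ne m$ and $w<p\le H^{1/3}$.} This case contains $\ll\sum_{p>w}U_m/p^2\ll U_m/w$ polynomials.

\item \emph{$p>H^{1/3}$.} Here we ignore the congruences modulo $W$ and $m^2$. If $p\mid a_0$, then $p\le2H$, and the number of such $f$ is $\ll\sum_{p>H^{1/3}}H^{n+1}/p^2\ll H^{n+1-1/3}$. If $p\nmid a_0$, then Proposition \ref{tail} applies. Each $f$ lies in $O_\kappa(1)$ triples of $T(H,M)$, since $m>H^\kappa$ is a prime factor of $\disc f$ and $l$ is a root of $f$ modulo $m$. So this case contains $O_\kappa(H^{n+1-\tau}(\log H)^{2n})$ triples in all.
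\end{enumerate}

By Lemma \ref{triples}, the first two cases make up a proportion $O(1/M+1/w)$ of $T(H,M)$. By \eqref{total}, the third makes up a proportion $o(1)$ as $H\to\infty$, because $\kappa<\tau$. So if we fix $w$ large enough, then for large $H$ at least half of the triples have $R(f,m,l)=\O_K$. By Proposition \ref{inj}, each field arises from $O(1)$ of these. Hence \eqref{total} gives
$$N(X,n)\gg_\kappa X^{\frac12+\frac1{n-1-\kappa}}/\log X.$$
Finally,
$$\frac1{n-1-\tau}>\frac1{n-1}+\frac\tau{(n-1)^2}=\frac1{n-1}+\frac1{3n(n-1)^3}.$$
The inequality is strict, so a value of $\kappa$ close enough to $\tau$ absorbs the logarithm and proves the theorem. \qed

\begin{remark}
The bound of Proposition \ref{tail} with $\eta_n-\epsilon$ in place of $\tau$ follows from \cite[Theorem 5]{BSW2}. That saving is smaller than ours for even $n$ and larger for odd $n$. If one is willing to quote it, the argument of this subsection allows any $\kappa<\eta_n$. For odd $n$, the last term of the exponent in Theorem \ref{fields} then becomes $\frac1{5n(n-1)^2}$.
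\end{remark}

\begin{thebibliography}{99}

\bibitem{APetal} S.~Arango-Pi\~neros, F.~Gundlach, R.~J. Lemke Oliver, K.~J. McGown, W.~Sawin, A.~Serrano L\'opez, A.~Shankar, and I.~Varma. Counting number fields of fixed degree by their smallest defining polynomial. arXiv:2602.06943.

\bibitem{geosieve} M.~Bhargava. The geometric sieve and the density of squarefree values of invariant polynomials. arXiv:1402.0031.

\bibitem{BSW1} M.~Bhargava, A.~Shankar, and X.~Wang. Squarefree values of polynomial discriminants I. \emph{Invent. Math.}, 228:1037--1073, 2022.

\bibitem{BSW2} M.~Bhargava, A.~Shankar, and X.~Wang. Squarefree values of polynomial discriminants II. arXiv:2207.05592.

\bibitem{BM} B.~J. Birch and J.~R. Merriman. Finiteness theorems for binary forms with given discriminant. \emph{Proc. London Math. Soc. (3)}, 24:385--394, 1972.

\bibitem{Cassels} J.~W.~S. Cassels. \emph{An Introduction to the Geometry of Numbers}. Springer, 1959.

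\bibitem{Ekedahl} T.~Ekedahl. An infinite version of the Chinese remainder theorem. \emph{Comment. Math. Univ. St. Paul.}, 40:53--59, 1991.

\bibitem{EV} J.~S. Ellenberg and A.~Venkatesh. The number of extensions of a number field with fixed degree and bounded discriminant. \emph{Ann. of Math. (2)}, 163:723--741, 2006.

\bibitem{Hecke} E.~Hecke. \emph{Lectures on the Theory of Algebraic Numbers}. Graduate Texts in Mathematics 77. Springer, 1981. German original, 1923.

\bibitem{Malle} G.~Malle. On the distribution of Galois groups, II. \emph{Experiment. Math.}, 13:129--135, 2004.

\bibitem{Nakagawa} J.~Nakagawa. Binary forms and orders of algebraic number fields. \emph{Invent. Math.}, 97:219--235, 1989.

\bibitem{Patil} G.~D. Patil. Weakly divisible rings. arXiv:2410.12970.

\bibitem{Patil2} G.~D. Patil. Weighted enumeration of number-fields and counting points that take bounded squarefree values along certain polynomials using Pseudo and Sudo maximal orders. arXiv:2411.10917.

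\bibitem{Schmidt} W.~M. Schmidt. Asymptotic formulae for point lattices of bounded determinant and subspaces of bounded height. \emph{Duke Math. J.}, 35:327--339, 1968.

\bibitem{Swam} A.~Swaminathan. A new parametrization for ideal classes in rings defined by binary forms, and applications. arXiv:2011.13578.

\bibitem{Wood1} M.~M. Wood. Rings and ideals parametrized by binary $n$-ic forms. \emph{J. London Math. Soc. (2)}, 83:208--231, 2011.

\bibitem{Wood2} M.~M. Wood. Parametrization of ideal classes in rings associated to binary forms. \emph{J. Reine Angew. Math.}, 689:169--199, 2014.

\end{thebibliography}
\end{document}
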